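# A short proof of the Olevskii–Ulanovskii theorem on interpolation with error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olevskii and Ulanovskii proved that if the delta functions on a uniformly discrete set $\Lambda$ can be approximated with $\ell^2$-error $d$ by a bounded family in $PW_S$, then $|S|\ge 2\pi(1-d^2)D^+(\Lambda)$. We prove this by completing one square and integrating one pointwise inequality. A separate short argument extends their result on growing norms to all subexponential growth.

## 1. Introduction

Let $S\subset\mathbb R$ have finite Lebesgue measure $|S|$. The Paley–Wiener space $PW_S$ consists of the functions $f\in L^2(\mathbb R)$ whose Fourier transform
$$\hat f(t)=\frac1{\sqrt{2\pi}}\int_{\mathbb R} e^{itx}f(x)\,dx$$
vanishes almost everywhere outside $S$. Such functions have continuous representatives, which we always use. Unmarked norms and inner products are those of $L^2(\mathbb R)$.

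A set $\Lambda\subset\mathbb R$ is *uniformly discrete* if the distances between its points are bounded below by a positive constant. Its upper uniform density is
$$D^+(\Lambda)=\lim_{r\to\infty}\ \max_{a\in\mathbb R}\frac{\#(\Lambda\cap(a,a+r))}{r}.$$

**Theorem 1.** *Let $S$ have finite measure, let $\Lambda$ be uniformly discrete, and let $0\le d<1$. Suppose that functions $f_\lambda\in PW_S$ satisfy*
$$\sum_{\mu\in\Lambda}|f_\lambda(\mu)-\delta_{\lambda\mu}|^2\le d^2\qquad(\lambda\in\Lambda)\tag{1}$$
*and $M:=\sup_\lambda\|f_\lambda\|<\infty$. Then*
$$D^+(\Lambda)\le\frac{|S|}{2\pi(1-d^2)}.$$
*The bound is sharp for every $d$.*

### Previous work

For compact $S$, this is the main theorem of Olevskii and Ulanovskii [OU1, OU2]. It extends Landau's necessary condition for interpolation [L]. Their proof has five ingredients:

1. a multiplier that localizes the $f_\lambda$ and enlarges the spectrum;
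2. a quantitative Kolmogorov width lemma, proved with singular value inequalities;
3. the Plancherel–Pólya inequality;
4. the construction of a large subspace concentrated on an interval;
5. Landau's bound for the dimension of such a subspace.

For exact interpolation ($d=0$), Nitzan and Olevskii [NO] found a much simpler method, which also covers unbounded spectra. They bound a biorthogonal expansion pointwise and integrate it over an interval. Nitzan [N] later extended the Olevskii–Ulanovskii theorem to sets of finite measure and proved a dual result. Li and Mitkovski [LM] proved an analogue in Fock spaces.

### What is new

The statement of Theorem 1 is thus known, and our contribution is the proof. It uses none of the five ingredients above. It needs only Plancherel's theorem, the Cauchy–Schwarz inequality, and the invertibility of a bounded self-adjoint operator $A\ge\varepsilon>0$.

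The plan of integrating a pointwise bound comes from [NO]. The obstacle for $d>0$ is that the reproducing kernels at the points of $\Lambda$ need not have a bounded biorthogonal system. We replace that system by the solutions of a least-squares problem with Tikhonov regularization. These are bounded automatically, and the sharp factor $1-d^2$ appears on completing a square. No subspace has to be selected, and no dimensions or eigenvalues are counted. The full theorem then costs essentially one line more than the case $d=0$. (This comparison is with the arguments of [OU1, OU2, NO]. I have not made a line-by-line comparison with [N].)

Section 2 contains the whole proof. Section 3 is an independent supplement, which strengthens the second theorem of [OU1] and answers a question left open in [OU2].

## 2. Proof of Theorem 1

Put
$$s=\frac{|S|}{2\pi},\qquad k_y(x)=\frac1{2\pi}\int_S e^{it(y-x)}\,dt .$$
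Then $k_y\in PW_S$ and $k_y(x)=k_0(x-y)=\overline{k_x(y)}$. By Plancherel's theorem, $\|k_y\|^2=s$ and $\langle f,k_y\rangle=f(y)$ for all $f\in PW_S$. Since $k_0\in L^2$,
$$\tau(b):=\Big(\int_{|x|\ge b}|k_0(x)|^2\,dx\Big)^{1/2}\longrightarrow0\qquad(b\to\infty).$$

Fix $\varepsilon,b>0$ and let $\Gamma=\Lambda\cap(a,a+r)$, a finite set. Define a bounded operator $A$ on $PW_S$ by
$$Af=\varepsilon f+\sum_{\mu\in\Gamma}f(\mu)k_\mu,\qquad\text{so that}\qquad \langle Af,f\rangle=\varepsilon\|f\|^2+\sum_{\mu\in\Gamma}|f(\mu)|^2 .$$
It is self-adjoint and $A\ge\varepsilon$, so it has a positive inverse of norm at most $1/\varepsilon$. For $\lambda\in\Gamma$ put
$$h_\lambda=A^{-1}k_\lambda .$$
Then $\|h_\lambda\|\le\sqrt s/\varepsilon$, and $h_\lambda(\lambda)=\langle h_\lambda,Ah_\lambda\rangle$ is real.

**Step 1: complete the square.** Since $Ah_\lambda=k_\lambda$,
$$\begin{aligned}
0\le\langle A(f_\lambda-h_\lambda),f_\lambda-h_\lambda\rangle
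&=\langle Af_\lambda,f_\lambda\rangle-2\operatorname{Re}f_\lambda(\lambda)+h_\lambda(\lambda)\\
&=\varepsilon\|f_\lambda\|^2+\sum_{\mu\in\Gamma}|f_\lambda(\mu)-\delta_{\lambda\mu}|^2-1+h_\lambda(\lambda).
\end{aligned}$$
Hence, by (1),
$$\int_{\mathbb R}h_\lambda\overline{k_\lambda}=h_\lambda(\lambda)\ge1-d^2-\varepsilon M^2.\tag{2}$$

**Step 2: a pointwise bound.** For $x\in\mathbb R$, applying $A^{-1}$ to the definition of $Ak_x$ gives $\sum_{\lambda\in\Gamma}k_x(\lambda)h_\lambda=k_x-\varepsilon A^{-1}k_x$. Take the inner product with $k_x$:
$$\sum_{\lambda\in\Gamma}h_\lambda(x)\overline{k_\lambda(x)}=s-\varepsilon\langle A^{-1}k_x,k_x\rangle\le s.\tag{3}$$

**Step 3: integrate.** Let $J=(a-b,\,a+r+b)$. By Cauchy–Schwarz, the part of the integral in (2) taken outside $J$ has modulus at most $\sqrt s\,\tau(b)/\varepsilon$. Integrating (3) over $J$ therefore gives
$$\#\Gamma\cdot\Big(1-d^2-\varepsilon M^2-\frac{\sqrt s\,\tau(b)}{\varepsilon}\Big)\le s\,(r+2b).$$
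Choose $a$ to maximize $\#\Gamma$ and divide by $r$. Let $r\to\infty$, then $b\to\infty$, then $\varepsilon\to0$. We obtain $(1-d^2)D^+(\Lambda)\le s$, as claimed.

**Sharpness** (the example of [OU1]). Take $\Lambda=\mathbb Z$, $S=[-\pi(1-d^2),\pi(1-d^2)]$ and $f_j=k_j$. The numbers $k_j(m)-\delta_{jm}$, $m\in\mathbb Z$, are the Fourier coefficients of $1_S-1$ on $[-\pi,\pi]$. By Parseval's identity, their squared moduli sum to $1-s=d^2$. So the hypotheses hold, and $(1-d^2)D^+(\mathbb Z)=s$. ∎

**Remark.** The identity in Step 1 holds with any $f\in PW_S$ in place of $f_\lambda$. It shows that $h_\lambda$ minimizes
$$\sum_{\mu\in\Gamma}|f(\mu)-\delta_{\lambda\mu}|^2+\varepsilon\|f\|^2,$$
and that the minimum is $1-h_\lambda(\lambda)$. This is the standard Tikhonov regularization of the interpolation problem, and it explains the choice of $A$. In statistics, the numbers $h_\lambda(\lambda)$ are called ridge leverage scores.

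## 3. Supplement: growing norms

Let
$$D^*(\Lambda)=\limsup_{r\to\infty}\frac{\#(\Lambda\cap(-r,r))}{2r}.$$
For compact $S$, Olevskii and Ulanovskii showed that their bound holds with $D^*$ in place of $D^+$ if $\|f_\lambda\|\le Ce^{|\lambda|^\gamma}$ for some $\gamma<1$ (Theorem 2 in [OU1] and [OU2]). They noted that any non-quasianalytic growth can be allowed.

They also showed that, for $0<d<1$, there are compact sets $S$ of arbitrarily small measure, sets $\Lambda=\{n+o(1)\}$, and functions satisfying (1) with $\|f_\lambda\|\le Ce^{|\lambda|}$ [OU2, Theorem 2(ii)]. They suggested that such examples should exist for every quasianalytic growth, and left this open [OU2, Remark 2].

The next theorem gives a negative answer. It covers, for instance, the quasianalytic growth $\exp\big(|\lambda|/\log(e+|\lambda|)\big)$.

**Theorem 2.** *Let $S$ be compact, let $\Lambda$ be uniformly discrete, and let $0\le d<1$. Suppose that $f_\lambda\in PW_S$ satisfy (1) and $\|f_\lambda\|\le e^{o(|\lambda|)}$ as $|\lambda|\to\infty$. Then*
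$$D^*(\Lambda)\le\frac{|S|}{2\pi(1-d^2)}.$$

Dilating the examples just quoted shows that, for $d>0$, the growth condition cannot be relaxed to $\|f_\lambda\|\le Ce^{c|\lambda|}$ for any $c>0$.

The proof combines two classical devices: Levitan's periodization, used here with a high power of $\sin x/x$, and the trace argument for the Kolmogorov width of the octahedron.

**Proof.** We may assume that $\Lambda\neq\emptyset$. Fix $q>1$ and $\delta>0$, and write $S_u=S+[-u,u]$. For large $r$ put
$$\Gamma=\Lambda\cap(-r,r),\qquad L=2qr,\qquad p=2\lfloor\delta r\rfloor,\qquad \varphi(x)=\Big(\frac{\sin(\pi x/L)}{\pi x/L}\Big)^p .$$
Then $n:=\#\Gamma=O(r)$. Since $\|f\|_\infty\le\sqrt s\,\|f\|$ on $PW_S$, we also have $B:=\max_{\lambda\in\Gamma}\|f_\lambda\|_\infty\le e^{o(r)}$.

*Periodization.* The spectrum of $\varphi$ lies in $[-\pi p/L,\pi p/L]\subset[-\pi\delta,\pi\delta]$. Thus $\varphi f_\lambda$ has spectrum in $S_{\pi\delta}$, and it is $O(x^{-2})$ at infinity. The function
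$$P_\lambda(x)=\sum_{m\in\mathbb Z}(\varphi f_\lambda)(x+mL)$$
is continuous and $L$-periodic. Its Fourier coefficients are, up to a constant factor, the values on $(2\pi/L)\mathbb Z$ of the continuous function $\widehat{\varphi f_\lambda}$. Hence $P_\lambda$ is a linear combination of the exponentials $e^{-itx}$ with
$$t\in T:=S_{\pi\delta}\cap(2\pi/L)\mathbb Z.$$
For large $r$, the disjoint open intervals of length $2\pi/L$ centred at the points of $T$ lie in $S_{4\delta}$. Therefore $\#T\le L|S_{4\delta}|/(2\pi)$.

*Approximation.* For $|x|<r$ and $m\ne0$ we have $\varphi(x)>0$ and $|x+mL|\ge q|m|r$, so
$$\frac{\varphi(x+mL)}{\varphi(x)}=\Big(\frac{x}{x+mL}\Big)^p\le\frac{q^{-p}}{m^2}.$$
Summing over $m\neq0$ gives $|P_\lambda/\varphi-f_\lambda|\le4Bq^{-p}$ on $(-r,r)$ for each $\lambda\in\Gamma$. Let $e_\lambda$ be the standard basis vectors of $\ell^2(\Gamma)$, and put $v_\lambda=(P_\lambda/\varphi)|_\Gamma$. By (1),
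$$\|v_\lambda-e_\lambda\|_{\ell^2(\Gamma)}\le d+\eta_r,\qquad \eta_r:=4\sqrt n\,Bq^{-p}\longrightarrow0\quad(r\to\infty).$$

*Counting.* The span $V$ of the $v_\lambda$ has dimension at most $\#T$. Let $\Pi$ be the orthogonal projection of $\ell^2(\Gamma)$ onto $V$. Then
$$\frac{L|S_{4\delta}|}{2\pi}\ge\dim V=\sum_{\lambda\in\Gamma}\|\Pi e_\lambda\|_{\ell^2(\Gamma)}^2=\sum_{\lambda\in\Gamma}\big(1-\operatorname{dist}(e_\lambda,V)^2\big)\ge n\big(1-(d+\eta_r)^2\big).$$
Divide by $2r$ and take the upper limit to get $(1-d^2)D^*(\Lambda)\le q|S_{4\delta}|/(2\pi)$. Finally let $q\to1$ and $\delta\to0$. Since $S$ is compact, $|S_{4\delta}|\to|S|$. ∎
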